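\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}
\def\cF{{\mathscr F}}\def\cR{{\mathscr R}}
\def\reg{{\mathrm{reg}}}\def\pr{{\mathrm{pr}}}\def\dlog{d\mathrm{log}\,}
\def\Res{\operatorname*{Res}}\def\re{\operatorname{Re}}
\def\ol#1{\overline{#1}}\def\wh#1{\widehat{#1}}

\begin{document}
\title{Regulators of higher Ross symbols: explicit formulas and non-vanishing on every fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura defined higher Ross symbols in $K_{d+1}$ of the variety
$(1-x_0^{n_0})\cdots(1-x_d^{n_d})=t$ and evaluated their regulator on one cycle for $t\ne0,1$.
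We determine the whole regulator in terms of hypergeometric functions.
We prove that the symbols extend to a smooth compactification and that, apart from the Fermat curves,
they are linearly independent for every $d$ and every $t\neq0$, even in Milnor $K$-theory of the function field.
For a fivefold with $t=1$ we express the regulator by the $L$-function of a newform of weight $6$.
\end{abstract}

\section{Introduction}
The symbol $\{1-z,1-w\}$ in $K_2$ of the Fermat curve $z^n+w^n=1$ has infinite order for $n\ge3$.
This theorem of Ross \cite{Ross} was refined by Otsubo \cite{Ots}, who expressed the regulator of each
eigencomponent by values of ${}_3F_2$ and proved that it is not zero.
Asakura \cite{As1} proposed a version in higher dimension. Fix integers $d\ge1$ and $n_0,\ldots,n_d\ge2$,
and put $N=n_0\cdots n_d$. His \emph{hypergeometric scheme} and \emph{higher Ross symbols} are
\[
U_t:\ \prod_{k=0}^d(1-x_k^{n_k})=t,\qquad
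\xi(\nu)=\left\{\frac{1-x_0}{1-\nu_0x_0},\ldots,\frac{1-x_d}{1-\nu_dx_d}\right\},
\]
where $\nu\in G:=\mu_{n_0}\times\cdots\times\mu_{n_d}$.
The main theorem of \cite{As1} evaluates the regulator of $\xi(\nu)$ on one cycle for $t\ne0,1$.
It does not decide whether the regulator vanishes at a given $t$.
The extension of $\xi(\nu)$ to a smooth compactification is proved there for $d\le2$,
and is left open for $d\ge3$ in both \cite{As1} and \cite{As2}.

\medskip

Our aim is to compute the regulator completely and to prove Ross's theorem in this generality.
Let $I$ be the set of $a=(a_0,\ldots,a_d)$ with $0<a_k<1$ and $m_k:=n_k(1-a_k)\in\Z$. For $a\in I$ put
\[
e_a(\nu)=\prod_{k=0}^d(1-\nu_k^{m_k}),\qquad
c_a(s)=\prod_{k=0}^d\frac{\Gamma(a_k+s)}{\Gamma(a_k)\Gamma(1+s)},
\]
\[
\Phi_a(s,t)=\sum_{l\ge0}c_a(l+s)t^{l+s},\qquad \Psi_a(s,t)=\sum_{l\ge0}c_a(l+s)\frac{t^{l+s}}{l+s}.
\]
These series are elementary multiples of a ${}_{d+2}F_{d+1}$ and a ${}_{d+3}F_{d+2}$.
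In \S\ref{R-sect} we define a single-valued function $\cR_a$ on $\C\setminus\{0,1\}$,
and also at $t=1$ if $\sum a_k<d$. For $0<|t|<1$ it is given by
\begin{equation}\label{R-series}
\cR_a(t)=(-\pi)^{d+1}\Res_{s=0}\left[\Phi_a(s,t)\Psi_a(s,\ol t)\prod_{k=0}^d(\cot\pi s+\cot\pi a_k)\right],
\end{equation}
where $t^s\,\ol t^{\,s}=|t|^{2s}$. Let $\omega_a$ be the $d$-form \eqref{omega} and let $D=t\,\partial/\partial t$.

\begin{thm}[Corollary \ref{lift-cor}, Theorem \ref{real-thm}]\label{intro1}
Let $\alpha\in\C^\times$ and let $X$ be a smooth compactification of the smooth locus of $U_\alpha$.
\begin{enumerate}
\item[\rm(1)] Every $\xi(\nu)$ comes from $K_{d+1}(X)^{(d+1)}$.
\item[\rm(2)] Suppose $\alpha\ne1$ or $\sum a_k<d$. Then $\omega_a$ is holomorphic on $X$ and
\[
\int_X\reg_\R(\xi(\nu))\wedge\omega_a=-(-1)^{d(d-1)/2}\frac{(2\pi i)^d}{2N}\,\ol{e_a(\nu)}\,\cR_a(\alpha).
\]
If $\alpha\ne1$, the same holds with $D^j\omega_a$ and $D^j\cR_a$ for $0\le j\le d$,
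and these formulas determine the real regulator in $H^d(U_\alpha,\R(d))$.
\item[\rm(3)] In the situation of {\rm(2)}, $\re\cR_a(\alpha)>0$ if some $a_k\le1/2$.
\end{enumerate}
\end{thm}

The inequality (3) is the central point. It has the following consequence.

\begin{thm}[Theorem \ref{indep-thm}]\label{intro2}
Let $\alpha\in\C^\times$ and $(d,\alpha)\ne(1,1)$. The real regulators of the $\prod(n_k-1)$ symbols $\xi(\nu)$
with all $\nu_k\ne1$ are linearly independent over $\R$. The symbols remain linearly independent in
$K^M_{d+1}(\C(X))\otimes\Q$, even modulo the symbols with a constant entry.
\end{thm}

If some $\nu_k=1$ then $\xi(\nu)=0$, so there are no relations besides the trivial ones.
The excluded case is that of the Fermat curves. The exclusion is needed, since for $n_0=n_1=2$ the curve is rational.

We also extend Asakura's formula, which holds modulo $\Q(d+1)$, to all cycles.

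\begin{thm}[Theorem \ref{cycle-thm}]\label{intro3}
For $\alpha\ne0,1$ there are cycles $\Delta_0,\ldots,\Delta_d$ whose $G$-translates span the part of
$H_d(U_\alpha,\Q)$ on which the regulator can be non-zero, and
\[
\langle\reg_B(\xi(\nu))\mid\Delta_j\rangle\equiv\pm\frac{(2\pi i)^d}{N}\sum_{a\in I}e_a(\nu)\cF_a^{(j)}(\alpha)\mod\Q(d+1).
\]
Here $\cF_a^{(j)}(t)=2\pi i\Res_{s=0}\Psi_a(s,t)(e^{2\pi is}-1)^{-j-1}$ for $|t|<1$, continued analytically.
\end{thm}

The case $j=0$ is \cite[Theorem 1.1]{As1}. Finally, \cite[Theorem 1.2]{As1} relates the symbol on a K3 surface
to a form of weight $3$. We prove a counterpart in dimension five.

\begin{thm}[Theorem \ref{five-thm}]\label{intro4}
Let $d=5$, $\alpha=1$, all $n_k=2$ and all $\nu_k=-1$. Let $\omega=\omega_{(1/2,\ldots,1/2)}$,
and let $\delta$ be the real locus $x_0,\ldots,x_5>1$, oriented by $\omega$.
If $f$ is the newform of weight $6$ for $\Gamma_0(8)$, then
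\[
\frac1{(2\pi i)^5}\int_X\reg_\R(\xi)\wedge\omega=-\frac{1024}{3}\,L'(f,0)\int_\delta\omega .
\]
\end{thm}

Several of our tools come from earlier work. The regulator for $d=1$ was studied in \cite{As0}.
Golyshev and Kerr \cite{GK} use Frobenius deformations such as $\Phi_a$ to compute regulators of $K_4$-classes
on a family with $a=(\frac12,\frac12,\frac12,\frac12)$, and they view symbols as relative cycles, as we do in \S\ref{bd-sect}.
The constant in Theorem \ref{intro3} is fixed by Asakura's monodromy argument.
The function $\cR_a$ is a hypergeometric function of the complex field, and we expand it by the method explained by Neretin \cite{Ner}.
Real regulators on Milnor $K$-theory are treated in \cite{Lew}. The proof of Theorem \ref{intro4} follows
Beilinson's use of the Rankin--Selberg method \cite{Bei}. We prove no upper bound for the rank of any $K$-group.

\medskip

In \S\ref{HG-sect} we study forms and cycles on $U_t$. The boundary is treated in \S\ref{bd-sect}.
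The regulator formulas and the linear independence are proved in \S\ref{reg-sect}, and \S\ref{app-sect} concerns the fivefold.

\section{Hypergeometric Schemes}\label{HG-sect}
\subsection{Notation}
Put $z_k=1-x_k^{n_k}$ and $S=\C\setminus\{0,1\}$. The variety $U_\alpha$ is irreducible for $\alpha\neq0$.
It is smooth for $\alpha\in S$, and $U_1$ is singular only at the origin.
The group $G$ acts by scaling the coordinates. Let $\chi_a(\zeta)=\prod\zeta_k^{m_k}$.
For a $\Q[G]$-module $H$, let $H^\pr$ be the summand whose complexification is the sum of the eigenspaces $H(\chi_a)$, $a\in I$.
Since $\xi(\nu)$ is obtained from $\{1-x_0,\ldots,1-x_d\}$ by applying $\prod_k(1-\nu_k^*)$, its regulator lies in this summand.
Put
\begin{equation}\label{omega}
\omega_a=\frac{(-1)^d}{N}\prod_{k=0}^dx_k^{m_k-n_k}\ \frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_d}{z_d}.
\end{equation}
This is the form $\omega_{m_0\ldots m_d}$ of \cite{As1}. We quote the following from \cite[Proposition 2.1 and \S3.2]{As1}.
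\begin{enumerate}
\item[(H1)] The family $U\to S$ has a smooth projective compactification over $S$, with relative normal crossing boundary,
on which the $x_k$ are morphisms to $\P^1$.
\item[(H2)] For $t\in S$, the space $H^d(U_t,\C)(\chi_a)$ has the basis $\omega_a,D\omega_a,\ldots,D^d\omega_a$.
Here $D$ acts by the Gauss--Manin connection, and $D^{d+1}-t\prod(D+a_k)$ annihilates $\omega_a$.
\end{enumerate}
Throughout we fix $\sigma$ with $0<2\sigma<\min_k 1/n_k$. In particular $2\sigma<a_k$ for all $a\in I$.

\subsection{Holomorphic forms}
Let $d\mu(z)=d^2z/(\pi|z|^2)$, where $d^2z$ is Lebesgue measure, and let $*$ denote convolution on $\C^\times$ for this Haar measure. Put
\[
p_b(z)=|1-z|^{-2b},\qquad P_a=p_{a_0}*\cdots*p_{a_d}.
\]

\begin{lem}\label{conv-lem}
Let $g_0,\ldots,g_d$ be continuous on $S$, with $|z|^{2\sigma}g_k$ integrable and tending to $0$ at $0$ and $\infty$.
Then $g_0*\cdots*g_d$ converges absolutely and is continuous on $S$.
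It also converges absolutely at $1$ if $g_k=O(p_{a_k})$ near $1$ and $\sum a_k<d$.
\end{lem}
\begin{proof}
Multiplication by $|z|^{2\sigma}$ respects convolution. Write $|z|^{2\sigma}g_k$ as a function in $C_0\cap L^1$
plus an integrable function supported in a small neighborhood of $1$, and expand the product.
As $C_0*L^1\subset C_0$, all terms but one converge everywhere and are continuous.
The remaining term is supported as close to $1$ as we wish.

At $1$, put $w_k=\log z_k$. This term is bounded by a multiple of the integral of $\prod|w_k|^{-2a_k}$ over a ball in
$\{\sum w_k=0\}\cong\C^d$. The integrand is integrable on the shell $\frac12\le\max|w_k|\le1$:
where $|w_k|\ge\frac12$, use the other $d$ variables as coordinates.
It is homogeneous of degree $-2\sum a_k>-2d$, so it is integrable on the ball.
\end{proof}

\begin{cor}\label{hol-cor}
If $\alpha\in S$, or if $\alpha=1$ and $\sum a_k<d$, then $\omega_a$ is holomorphic on every smooth projective model of $U_\alpha$.
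\end{cor}
\begin{proof}
We have $|x_k^{m_k-n_k}|^2=p_{a_k}(z_k)$. Hence $\int\omega_a\wedge\ol\omega_a$ is a constant multiple of $P_a(\alpha)<\infty$.
A square integrable rational $d$-form has no poles.
\end{proof}

For $t\in S$ the form $\omega_a$ vanishes on the boundary divisor for reasons of degree, so it defines a class in $H_c^d(U_t)(\chi_a)$.
By (H2) the map $H^d_c(U_t)^\pr\to H^d(U_t)^\pr$ is surjective. By Poincar\'e duality it is bijective.
Thus the $D^j\omega_a$ with $a\in I$ and $0\le j\le d$ form a basis of $H^d_c(U_t,\C)^\pr$.
Dually, $H_d(U_t,\Q)^\pr$ is isomorphic to the corresponding part of Borel--Moore homology.

\subsection{Homology cycles}
For $0<\arg t<2\pi$ and $0\le j\le d$ define
\begin{equation}\label{MB}
\cF^{(j)}_a(t)=\int_{-\sigma+i\infty}^{-\sigma-i\infty}\frac{c_a(s)\,t^s}{(e^{2\pi is}-1)^{j+1}}\,\frac{ds}{s}.
\end{equation}
The integrand decays exponentially. On the line of integration, the recursion for $\Gamma$ gives $|c_a(s+l)|\le|c_a(s)|$ for all $l\in\Z$.
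So we may move the line to the right if $|t|<1$, and to the left if $|t|>1$.

Moving it to the right gives the residue formula in Theorem \ref{intro3}.
In particular $\cF_a^{(0)}=\cF_a-\pi i$, where $\cF_a$, the constant term of $\Psi_a$ at $s=0$, is Asakura's function.

On the left, the negative integers are not poles, because $c_a$ has zeros of order $d+1$ there.
The poles at $s\equiv-b$ mod $\Z$, for $0<b<1$, have order at most $\#\{k\mid a_k=b\}$.
Let $T_\infty$ be the monodromy at $\infty$ and put $Q(T)=\prod_k(T^{n_k}-1)/(T-1)$. It follows that
\begin{equation}\label{Q-eq}
Q(T_\infty)\cF^{(j)}_a=0 .
\end{equation}

\begin{prop}\label{cycle-prop}
On $0<\arg t<2\pi$ there are flat sections $\Delta_0,\ldots,\Delta_d$ of $H_d(U_t,\Q)^\pr$ such that
\[
\int_{\Delta_j}\omega_a=\frac{(2\pi i)^d}{N}D\cF^{(j)}_a(t)\qquad(a\in I).
\]
Their $G$-translates span $H_d(U_t,\Q)^\pr$.
\end{prop}
\begin{proof}
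For $0\le l\le d$ put $\theta=(\arg t+2\pi l)/(d+1)\in(0,2\pi)$.
Let $\delta_l\subset U_t$ be the set where $z_k=r_ke^{i\theta}$ with $r_k>0$ and $x_k$ is the principal root of $1-z_k$, for all $k$.
It is a closed semialgebraic submanifold, oriented by $(r_1,\ldots,r_d)$, and it varies continuously with $t$.
Its Borel--Moore class determines a flat section of $H_d(U_t,\Q)^\pr$ with the same periods of the $\omega_a$.

The integral $\int_{\delta_l}\omega_a$ is $(-1)^d/N$ times the value at $|t|$ of the convolution on $\R_{>0}$ of the functions $(1-re^{i\theta})^{-a_k}$.
Euler's beta integral gives, for $\re s=-\sigma$ and $b=a_k$,
\begin{equation}\label{euler}
\int_0^\infty(1-re^{i\theta})^{-b}r^{-s}\frac{dr}r
=\frac{-2\pi i\,e^{i\theta s}}{e^{2\pi is}-1}\,\frac{\Gamma(b+s)}{\Gamma(b)\Gamma(1+s)}.
\end{equation}
By Mellin inversion,
\[
\int_{\delta_l}\omega_a=\frac{(2\pi i)^d}N\int_{-\sigma+i\infty}^{-\sigma-i\infty}\frac{c_a(s)\,e^{2\pi ils}\,t^s}{(e^{2\pi is}-1)^{d+1}}\,ds .
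\]
So we take for $\Delta_j$ the combination of the $\delta_l$ whose coefficients are those of the polynomial $(T-1)^{d-j}$.
As $t\to0$, the function $D\cF_a^{(j)}$ is asymptotic to a non-zero multiple of $(\log t)^j$.
Hence the components of $\Delta_0,\ldots,\Delta_d$ in each eigenspace are linearly independent, and they form a basis by (H2).
\end{proof}

The periods of $\Delta_0$ are $(2\pi i)^dN^{-1}\Phi_a(0,t)$. So $\Delta_0$ is the projection of Asakura's cycle to $H_d(U_t,\Q)^\pr$.

\section{Boundary of Higher Ross Symbols}\label{bd-sect}
Let $A$ be a ring with elements $t\in A^\times$ and $\nu_k$ satisfying $\nu_k^{n_k}=1$.
Let $X^*\subset(\P^1_A)^{d+1}$ be defined by $\prod(Y_k^{n_k}-X_k^{n_k})=t\prod Y_k^{n_k}$.
Then $U=U_t$ is the open subscheme where all $x_k=X_k/Y_k$ are finite. Put $f_k=(1-x_k)/(1-\nu_kx_k)$.

\begin{thm}\label{lift-thm}
Let $X$ be a regular separated noetherian scheme, let $X\to X^*$ be a morphism, and let $V$ be the inverse image of $U$.
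Then $N\xi(\nu)|_V$ has a lifting to $K_{d+1}(X)$, which is compatible with pull-back in $X$.
\end{thm}
\begin{proof}
We use the description of symbols by graphs (cf.\ \cite{Tot}, \cite{Lev}).
Let $\square=\P^1\setminus\{1\}$, with coordinate $y$ and faces $y=0,\infty$.
For regular $X$, homotopy invariance identifies the multi-relative group $K_0(X\times\square^r;\text{faces})$ with $K_r(X)$.
This is compatible with pull-backs and products. For a unit $g$, the graph of $g$ is the divisor of the function
\[
\frac{y-g}{y-1}=1+\frac{1-g}{y-1},
\]
which equals $g$ and $1$ on the two faces. So its class in $K_1$ is $\pm\{g\}$.

Put $g_k=f_k^{n_k}$, and let $Z\subset V\times\square^{d+1}$ be the graph of $(g_0,\ldots,g_d)$.
It misses the faces, and it is the transversal intersection of the graphs of the $g_k$.
Hence its class in $K_{d+1}(V)$ is $\pm\{g_0,\ldots,g_d\}=\pm N\xi(\nu)$.

We claim that $Z$ is closed in $X\times\square^{d+1}$. At a point $x\in X\setminus V$, some $x_k$ is infinite.
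Then $g_k$ is regular near $x$, and $g_k(x)=\nu_k^{-n_k}=1$.
The function $1+(1-g_k)/(y_k-1)$ is therefore regular near $x\times\square^{d+1}$.
It vanishes on $Z$ and equals $1$ on $x\times\square^{d+1}$. This proves the claim.
So the structure sheaf of $Z$ defines a class in $K_0(X\times\square^{d+1};\text{faces})=K_{d+1}(X)$, which gives the lifting.
It commutes with pull-back because $Z$ is flat over $X$.
\end{proof}

This applies to the compactification of \cite[Proposition 2.1]{As1} over any regular base, and so confirms the expectation in \cite[\S4.2]{As1}.

\begin{cor}\label{lift-cor}
For $\alpha\in\C^\times$ and any smooth compactification $X$ of the smooth locus of $U_\alpha$,
the symbol $\xi(\nu)$ comes from $K_{d+1}(X)^{(d+1)}$.
\end{cor}
\begin{proof}
Choose a smooth compactification that maps to both $X$ and $X^*$. Apply Theorem \ref{lift-thm} to it, push forward to $X$,
and project to the Adams eigenspace of weight $d+1$. The last two steps do not change the restriction to the smooth locus of $U_\alpha$.
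\end{proof}

\section{Beilinson Regulators of Higher Ross Symbols}\label{reg-sect}
\subsection{The function $\cR_a(t)$}\label{R-sect}
For $b=1-m/n$ with $0<m<n$ put
\[
\rho_b(z)=-x^{m-n}\sum_{\zeta\in\mu_n}\zeta^m\log|1-\zeta x|^2,\qquad x^n=1-z .
\]
This does not depend on the choice of the root $x$. It is $O(|\log|z||)$ at $0$ and $O(|1-z|^{-b})$ at $1$.
Since $\sum\zeta^m=0$, it is $O(|z|^{-b})$ at $\infty$. By Lemma \ref{conv-lem},
\begin{equation}\label{R-def}
\cR_a:=\rho_{a_0}*p_{a_1}*\cdots*p_{a_d}
\end{equation}
is continuous on $S$, and the integral converges absolutely at $1$ if $\sum a_k<d$. Partial fractions give
\begin{equation}\label{dL}
d\bigl(x^{n-m}\rho_b\bigr)=\frac{nx^{n-m-1}dx}{1-x^n}+\frac{n\ol x^{\,m-1}d\ol x}{1-\ol x^{\,n}} .
\end{equation}
Write $\ol D=\ol z\,\partial/\partial\ol z$. Then \eqref{dL} gives $\ol D\rho_b=-p_b$.
This holds as an identity of distributions on $\C^\times$, because $\rho_b=o(|1-z|^{-1})$ at $1$. Hence
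\begin{equation}\label{Dbar}
\ol D\cR_a=-P_a .
\end{equation}

\begin{prop}\label{pos-prop}
If $b\le1/2$ and $z\notin\R$, then $\re\rho_b(z)>0$.
\end{prop}
\begin{proof}
Write $1-z=re^{i\theta}$. Integrating \eqref{dL} along the ray from $0$ to $x$ gives
\[
\rho_b(z)=r^{-b}\int_0^r\left(\frac{s^{b-1}}{1-se^{i\theta}}+\frac{s^{-b}e^{-i\theta}}{1-se^{-i\theta}}\right)ds .
\]
The real part of the integrand is
\[
\frac{(s^{b-1}-s^{1-b})+(s^{-b}-s^b)\cos\theta}{1-2s\cos\theta+s^2}.
\]
With $s=e^{-w}$ we obtain
\[
\re\rho_b(z)=r^{-b}\int_{-\log r}^\infty\frac{\sinh((1-b)w)+\cos\theta\,\sinh(bw)}{\cosh w-\cos\theta}\,dw .
\]
The integrand is odd in $w$, so the lower limit can be replaced by $|\log r|$.
For $w>0$ the integrand is positive, since $1-b\ge b$ and $|\cos\theta|<1$.
\end{proof}

\begin{prop}\label{series-prop}
Formula \eqref{R-series} holds for $0<|t|<1$.
\end{prop}
\begin{proof}
For $l\in\Z$ put $u=s+l/2$ and $v=s-l/2$. For $\re s=-\sigma$ let $\wh g=\int g(z)z^{-u}\ol z^{\,-v}d\mu(z)$.
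The complex beta integral (see \cite{Ner}) and the reflection formula give
\begin{align*}
\wh p_b&=\frac{\Gamma(-u)\Gamma(1-b)\Gamma(b+v)}{\Gamma(1+v)\Gamma(b)\Gamma(1-b-u)}\\
&=-\pi(\cot\pi u+\cot\pi b)\,\frac{\Gamma(b+u)}{\Gamma(b)\Gamma(1+u)}\,\frac{\Gamma(b+v)}{\Gamma(b)\Gamma(1+v)} .
\end{align*}
From $\ol D\rho_b=-p_b$ we get $\wh\rho_b=-\wh p_b/v$. Therefore
\[
\wh\cR_a=-(-\pi)^{d+1}c_a(u)\frac{c_a(v)}v\prod_k(\cot\pi u+\cot\pi a_k).
\]
For fixed $l$ this is $O(|s|^{-1-2\sum(1-a_k)})$ on vertical lines. By Mellin inversion, the $l$-th Fourier coefficient of $\cR_a$
on the circle $|t|=r<1$ is
\[
\frac1{2\pi i}\int_{-\sigma-i\infty}^{-\sigma+i\infty}\wh\cR_a\,r^{2s}ds .
\]
Move the line to the right by integer steps. Eventually $|c_a(u)c_a(v)/v|$ decreases at each step, so the integrals tend to $0$.
The first expression for $\wh p_b$ shows that the poles with $\re s>-\sigma$ occur only where $u,v\in\Z_{\ge0}$.
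Minus the sum of their residues is the $l$-th Fourier coefficient of the right side of \eqref{R-series}.
Both sides are continuous, so they agree.
\end{proof}

\subsection{Real regulators}
Let $\pi_r(\eta)=(\eta+(-1)^r\ol\eta)/2$. For a smooth variety $V$, a class in $H^r_{\mathscr D}(V,\R(r))$ is represented by a pair $(\varphi,\Omega)$.
Here $\Omega$ is a holomorphic logarithmic $r$-form, and $\varphi$ is an $\R(r-1)$-valued $(r-1)$-form with $d\varphi=\pi_{r-1}\Omega$.
The regulator of a unit $f$ is $(\log|f|,\dlog f)$. We normalize the regulator to be multiplicative, so that
\begin{equation}\label{cup}
\reg\{f_0,\ldots,f_d\}=\bigl(\log|f_0|\,\pi_d\Omega'-\pi_1(\dlog f_0)\wedge\varphi',\ \dlog f_0\wedge\Omega'\bigr)
\end{equation}
if $(\varphi',\Omega')=\reg\{f_1,\ldots,f_d\}$; see \cite{Bei}, \cite[\S3]{EV}.
When $\dim V=d$ and $r=d+1$, the form $\varphi$ is closed, and $\reg_\R$ denotes its class in $H^d(V,\R(d))$.

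\begin{lem}\label{pair-lem}
Let $X$ be smooth and projective of dimension $d$, and let $\omega\in H^0(X,\Omega^d)$.
The linear form $\eta\mapsto\int_X\eta\wedge\omega$ on $H^d(X,\C)$ extends to linear forms $\lambda_\omega$ on $H^d(V,\C)$,
for the dense Zariski open sets $V\subset X$, compatibly with restriction. Moreover
\begin{equation}\label{pair}
\lambda_\omega(\reg_\R\{f_0,\ldots,f_d\})=(-1)^d\int_V\log|f_0|\,\dlog\ol f_1\wedge\cdots\wedge\dlog\ol f_d\wedge\omega .
\end{equation}
\end{lem}
\begin{proof}
After blowing up, let the complement of $V$ be a normal crossing divisor, locally $w_1\cdots w_r=0$.
Consider the complex generated by the smooth forms and by $\log|w_j|$, $dw_j/w_j$ and $d\ol w_j/\ol w_j$.
By Burgos \cite{Bur}, it is functorial and computes $H^*(V,\C)$.
For a $d$-form $\eta$ in this complex, only the $(0,d)$-part contributes to $\eta\wedge\omega$, so the product is integrable.

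If $\eta=d\beta$, the integral is zero. Indeed, we may assume that $\beta$ is supported in a coordinate chart.
The coefficient of the term of $\beta\wedge\omega$ without $d\ol w_j$ grows only logarithmically in $w_j$,
and Stokes' theorem in the variable $w_j$ applies. Thus $\lambda_\omega(\eta)=\int_V\eta\wedge\omega$ is well defined,
and it is compatible with restriction.

Let $\varphi$ be the first component of \eqref{cup}. Then
\[
\varphi-d(\log|f_0|\,\varphi')=(-1)^d\log|f_0|\,\ol{\Omega'}-\dlog f_0\wedge\varphi' .
\]
Since $\dlog f_0\wedge\omega=0$, this gives \eqref{pair}.
\end{proof}

In particular $\lambda_\omega\circ\reg_\R$ is a homomorphism on $K^M_{d+1}(\C(X))$.
It vanishes on a symbol with a constant entry, as we see by moving the constant to the place of $f_1$.

\begin{thm}\label{real-thm}
Let $\alpha\in\C^\times$ and $a\in I$, with $\alpha\ne1$ or $\sum a_k<d$. Put $\kappa=-(-1)^{d(d-1)/2}(2\pi i)^d/(2N)$.
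\begin{enumerate}
\item[\rm(1)] $\lambda_{\omega_a}(\reg_\R\xi(\nu))=\kappa\,\ol{e_a(\nu)}\,\cR_a(\alpha)$.
\item[\rm(2)] If $\alpha\ne1$ and $0\le j\le d$, the cup product of $\reg_\R\xi(\nu)$ with $D^j\omega_a\in H^d_c(U_\alpha)$
is $\kappa\,\ol{e_a(\nu)}\,(D^j\cR_a)(\alpha)$. These numbers determine $\reg_\R\xi(\nu)\in H^d(U_\alpha,\R(d))$.
\item[\rm(3)] If some $a_k\le1/2$, then $\re\cR_a(\alpha)>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $\theta_{k,m}=x_k^{m-1}dx_k/z_k=-x_k^{m-n_k}dz_k/(n_kz_k)$. Then
\begin{equation}\label{dlogf}
\dlog f_k=-\sum_{m=1}^{n_k-1}(1-\nu_k^m)\theta_{k,m},\qquad
\omega_a=\frac{x_0^{m_0-n_0}}{n_0}\,\theta_{1,m_1}\wedge\cdots\wedge\theta_{d,m_d}.
\end{equation}
Up to the sign $(-1)^{d(d-1)/2}$, the integrand of \eqref{pair} is a product of $d+1$ factors, each involving one variable.
We may replace it by its average over $G$, which is the product of the averages of the factors.
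The average of $n_0^{-1}x_0^{m_0-n_0}\log|f_0|$ is
\[
-\frac{1-\ol\nu_0^{\,m_0}}{2n_0^2}\,\rho_{a_0}(z_0).
\]
For $k\ge1$, the average of $\dlog\ol f_k\wedge\theta_{k,m_k}$ is
\[
-(1-\ol\nu_k^{\,m_k})\,\ol\theta_{k,m_k}\wedge\theta_{k,m_k}
=-(1-\ol\nu_k^{\,m_k})\frac{2\pi i}{n_k^2}\,p_{a_k}(z_k)\,d\mu(z_k).
\]
The map $(z_1,\ldots,z_d):U_\alpha\to(\C^\times)^d$ has degree $N$, and $z_0=\alpha/(z_1\cdots z_d)$.
Comparison with \eqref{R-def} proves (1).

(2) Let $\mathscr X\to S$ be the family in (H1), with fibers $X_t$.
By Theorem \ref{lift-thm}, $\xi(\nu)$ lifts to $K_{d+1}(\mathscr X)^{(d+1)}$.
Let $(\varphi,\Omega)$ represent the regulator of the lifting. Then $r(t)=[\varphi|_{X_t}]$ is a smooth section of the flat bundle $H^d(X_t,\C)$.
The derivative $Dr$ is obtained by contracting $d\varphi=\pi_d\Omega$ with a lifting of $D$ of type $(1,0)$ and restricting to $X_t$.
So it is the class of a holomorphic $d$-form, and $Dr\in F^d$.
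For $j<d$, Griffiths transversality gives $D^j\omega_a\in F^1$, so $\int Dr\wedge D^j\omega_a=0$. Hence
\[
D\int_{X_t}r\wedge D^j\omega_a=\int_{X_t}r\wedge D^{j+1}\omega_a\qquad(0\le j<d),
\]
and the formula follows from (1). The last assertion holds because the $D^j\omega_a$ form a basis of the dual of $H^d(U_\alpha,\C)^\pr$.

(3) A permutation of the indices $0,\ldots,d$ multiplies both $\xi(\nu)$ and $\omega_a$ by its sign.
For $\omega_a$ this follows from $\sum dz_k/z_k=0$. Applying (1) with $e_a(\nu)\neq0$, we see that $\cR_a(\alpha)$ is unchanged when the $a_k$ are permuted.
So we may assume $a_0\le1/2$. By Proposition \ref{pos-prop}, the integrand in \eqref{R-def} then has positive real part almost everywhere.
\end{proof}

\subsection{Linear independence}
\begin{thm}\label{indep-thm}
Let $\alpha\in\C^\times$ and $(d,\alpha)\ne(1,1)$, and let $X$ be a smooth projective model of $U_\alpha$.
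The linear forms $\omega\mapsto\lambda_\omega(\reg_\R\xi(\nu))$ on $H^0(X,\Omega^d)$, where all $\nu_k\ne1$, are linearly independent over $\R$.
Consequently these symbols are linearly independent in $K^M_{d+1}(\C(X))\otimes\Q$ modulo the symbols with a constant entry.
\end{thm}
\begin{proof}
Suppose that a combination with coefficients $\gamma_\nu\in\R$ vanishes. Take $a\in I$ with $\sum a_k\le(d+1)/2$.
Then some $a_k\le1/2$. If $\alpha=1$, then $d\ge2$ and so $\sum a_k<d$.
By Corollary \ref{hol-cor} and Theorem \ref{real-thm}, the form $\omega_a$ is holomorphic and $\cR_a(\alpha)\ne0$. Hence
\[
\sum_\nu\gamma_\nu\,\ol{e_a(\nu)}=0 .
\]
Complex conjugation gives the same equation for $(1-a_0,\ldots,1-a_d)$. So the equation holds for every $a\in I$.

The matrix $(e_a(\nu))$ is the tensor product of the square matrices $(1-\nu_k^m)$, with $\nu_k\ne1$ and $0<m<n_k$.
Each of them is invertible, because a polynomial $\sum_m\beta_m(1-T^m)$ of degree less than $n_k$ that vanishes on $\mu_{n_k}$ is zero.
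Thus all $\gamma_\nu$ are zero.
\end{proof}

The independence of the symbols holds over any field of characteristic zero containing $\alpha$ and the $\mu_{n_k}$.
Indeed, a relation is defined over a finitely generated subfield, which embeds in $\C$.

\subsection{Regulators on all cycles}
Let $\reg_B(\xi(\nu))\in H^d(U_t,\C/\Q(d+1))$ be the regulator with rational coefficients.
We continue $\Delta_j$ and $\cF^{(j)}_a$ together along paths in $S$.
This is possible because $D\cF_a^{(j)}$ solves the differential equation in (H2).

\begin{thm}\label{cycle-thm}
For $t\in S$ and $0\le j\le d$,
\[
\langle\reg_B(\xi(\nu))\mid\Delta_j\rangle\equiv\pm\frac{(2\pi i)^d}{N}\sum_{a\in I}e_a(\nu)\cF_a^{(j)}(t)\mod\Q(d+1).
\]
The sign depends only on $d$ and on the sign convention for $\reg_B$.
\end{thm}
\begin{proof}
The symbol is defined on the total space of $U\to S$. Along a path in $S$, the left side therefore changes by
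$\pm\int\dlog\xi(\nu)$ modulo $\Q(d+1)$, the integral being taken over the tube swept out by $\Delta_j$ (cf.\ \cite[Proposition 3.1]{As0}).
By \eqref{dlogf},
\[
\dlog\xi(\nu)=(-1)^d\,\frac{dt}t\wedge\sum_{a\in I}e_a(\nu)\omega_a .
\]
By Proposition \ref{cycle-prop}, the left side thus lifts to a holomorphic function $h$ on the universal cover of $S$
which differs from the right side by a constant $C$.

The exponents at $\infty$ of the equation in (H2) are $a_0,\ldots,a_d$.
So the characteristic polynomial of $T_\infty$ on each eigenspace divides $Q$, and $Q(T_\infty)\Delta_j=0$.
Hence $Q(T_\infty)h$ takes values in $\Q(d+1)$. By \eqref{Q-eq}, it equals $Q(1)C=NC$. Therefore $C\in\Q(d+1)$.
\end{proof}

To recover \cite[Theorem 1.1]{As1} from the case $j=0$, note that $\sum_ae_a(\nu)$ is an integer.
So the constant $\pi i$ in $\cF^{(0)}_a=\cF_a-\pi i$ contributes an element of $\Q(d+1)$.

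\section{Application to the Beilinson conjecture}\label{app-sect}
\subsection{$K_6$ of a fivefold}
Let $X$ be a smooth projective model over $\Q$ of $\prod_{k=0}^5(1-x_k^2)=1$ that maps to $X^*$.
Let $\xi$, $\omega$ and $\delta$ be as in Theorem \ref{intro4}.
The lifting of $\xi$ to $X$ is integral in the sense of \cite{Sch}, by Theorem \ref{lift-thm} applied to a regular alteration of a model over $\Z$.
Let
\[
f=\sum b_nq^n=q+20q^3-74q^5-24q^7+\cdots
\]
be the newform of weight $6$ for $\Gamma_0(8)$. It occurs in the finite field hypergeometric sum that counts the points of our fivefold \cite{FOP}.

\begin{thm}\label{five-thm}
We have
\[
\cR_{(1/2,\ldots,1/2)}(1)=4096\,\pi^2L'(f,0)L(f,3),\qquad \int_\delta\omega=6\pi^2L(f,3).
\]
Hence
\[
\frac1{(2\pi i)^5}\int_X\reg_\R(\xi)\wedge\omega=-\frac{1024}3L'(f,0)\int_\delta\omega\ne0 .
\]
\end{thm}

This is the relation between regulator, period and $L$-value that the weak Beilinson conjecture predicts for the motive of $f$.
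We do not construct a correspondence between $X$ and a Kuga--Sato variety.

\subsection{Modular parametrization}
Let $\tau$ lie in the upper half plane, with $y=\operatorname{Im}\tau$ and $q=e^{2\pi i\tau}$. Put
\[
t=-64\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}},\qquad F=\frac{\eta(\tau)^8}{\eta(2\tau)^4},\qquad E=2E_2(2\tau)-E_2(\tau).
\]
We use the following classical facts (cf.\ \cite[\S5.4]{Zag}).
The function $t$ identifies $Y_0(2)$ with $\C^\times$, and $dt/t=2\pi iE\,d\tau$.
The form $F$ has weight $2$ on $\Gamma_0(2)$, with a quadratic character $\epsilon$ that is trivial on $\Gamma_0(4)$, and it vanishes at the cusp $0$.
Near $i\infty$ we have $F={}_3F_2(\frac12,\frac12,\frac12;1,1;t)$, and $F,\tau F,\tau^2F$ span the solutions of this hypergeometric equation.
Comparing Fourier coefficients up to the Sturm bound gives
\begin{equation}\label{Bg}
\begin{aligned}
B&:=(-t/64)^{1/2}FE=\sum_{n\text{ odd}}\sigma_3(n)q^{n/2},\\
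g&:=FB=\eta(\tau)^4\eta(2\tau)^4E=f(\tau/2).
\end{aligned}
\end{equation}

Write $\cR$, $P$, $c$ for $\cR_a$, $P_a$, $c_a$ with $a=(\frac12,\frac12,\frac12)$.
Put $\Phi^-(s,t)=(-t)^s\sum_lc(l+s)t^l$. Its Taylor coefficients in $s$ up to order two solve the hypergeometric equation.
Also $c(s)=64^{-s}(1+\pi^2s^2/2+O(s^3))$. Letting $q\to0$, we find
\begin{equation}\label{Phi-mod}
\Phi^-(s,t)\equiv Fq^s(1+\pi^2s^2/2)\mod s^3 .
\end{equation}
By \eqref{R-series} and \eqref{Dbar}, $P=\pi^3\Res_{s=0}\cot^3(\pi s)\Phi^-(s,t)\Phi^-(s,\ol t)$ near $t=0$. Therefore
\begin{equation}\label{P-mod}
P=8\pi^2y^2|F|^2 .
\end{equation}
This holds on all of $S$, since $P$ is a Hermitian form in periods and hence real analytic.

\begin{lem}\label{poincare}
Let $h=\frac{32}3\pi^3y^3F$. Then $\cR(t(\tau))=\sum_\gamma h(\gamma\tau)$ for $t(\tau)\in S$,
where $\gamma$ runs over $\Gamma_\infty\backslash\Gamma_0(2)$ and $\Gamma_\infty$ is the stabilizer of $\infty$.
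\end{lem}
\begin{proof}
Call the sum $H$. We have $\sum|h(\gamma\tau)|=\frac{32}3\pi^3y|F|\sum\operatorname{Im}(\gamma\tau)^2$.
By the constant terms of this Eisenstein series, the right side is locally bounded on $\C^\times$,
is $O(|\log|t||^3)$ at $t=0$, and is $O(|t|^{-1/2})$ at $t=\infty$.

The operator $\ol D=(-2\pi i\ol E)^{-1}\partial/\partial\ol\tau$ commutes with $\Gamma_0(2)$, and $\ol Dh=-P/\ol{FE}$ by \eqref{P-mod}.
The series $\sum_\gamma\epsilon(\gamma)j(\gamma,\tau)^{-4}$, with $j$ the usual automorphy factor, equals $FE$.
Indeed, their difference is a cusp form of weight $4$ on $\Gamma_0(4)$, hence zero.
So $\sum_\gamma1/(FE)(\gamma\tau)=1$, and $\ol DH=-P$. By \eqref{Dbar}, $\cR-H$ is holomorphic on $S$.

The function $|z|^{1/4}\rho_{1/2}$ is bounded and $|z|^{1/4}p_{1/2}$ is integrable, so $|t|^{1/4}\cR$ is bounded.
Thus $\cR-H$ extends holomorphically to $\P^1$ and vanishes at $\infty$. Hence it is zero.
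\end{proof}

\begin{proof}[Proof of Theorem \ref{five-thm}]
Put $M(s)=\int_0^\infty g(iy)y^{s-1}dy=\pi^{-s}\Gamma(s)L(f,s)$.
From \eqref{Bg} we get $g(i/2y)=8y^6g(iy)$. So $M(s)=2^{3-s}M(6-s)$, and in particular
\begin{equation}\label{FE}
L'(f,0)=960\,\pi^{-6}L(f,6),\qquad M(1)=4M(5).
\end{equation}

We first compute the regulator. Since $p_{1/2}(1/z)=|z|p_{1/2}(z)$, we have $P(1/t)=|t|P(t)$. Therefore
\[
\cR_{(1/2,\ldots,1/2)}(1)=(\cR*P)(1)=\int\cR(t)\,|t|P(t)\,d\mu(t).
\]
The bounds in the proof of Lemma \ref{poincare} allow us to unfold this integral.
We have $d\mu=4\pi|E|^2d^2\tau$ and $|t||FE|^2=64|B|^2$. So the integral equals
\[
\frac{2^{16}\pi^6}3\int_0^\infty\!\!\int_0^1y^5g\ol B\,d(\re\tau)\,dy
=\frac{2^{16}\pi^6}3\int_0^\infty y^5\sum_nb_n\sigma_3(n)e^{-2\pi ny}\,dy .
\]
Replace $y^5$ by $y^{s-1}$. The last integral is then continuous on $\re s\ge6$ and holomorphic in the interior.
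Since $b_n=0$ for even $n$, Rankin's identity evaluates it as
\[
\frac{\Gamma(s)}{(2\pi)^s}\,\frac{L(f,s)L(f,s-3)}{(1-2^{8-2s})\zeta(2s-8)},
\]
first for large $\re s$ and then at $s=6$. Now $(1-2^{-4})\zeta(4)=\pi^4/96$, and \eqref{FE} gives
\[
\cR_{(1/2,\ldots,1/2)}(1)=40960\cdot96\,\pi^{-4}L(f,6)L(f,3)=4096\,\pi^2L'(f,0)L(f,3).
\]

Next we compute the period. Let $W$ be the threefold convolution of $(1+r)^{-1/2}$ on $\R_{>0}$. Then $W(1/r)=r^{1/2}W(r)$, so
\[
\int_\delta\omega=2^{-6}\int_0^\infty W(r)W(1/r)\frac{dr}r=2^{-6}\int_0^\infty r^{1/2}W(r)^2\frac{dr}r .
\]
Put $r=-t(iy)$. Mellin inversion of \eqref{euler} with $\theta=\pi$, followed by \eqref{Phi-mod}, gives
\[
W(r)=\Res_{s=0}\left(\frac{\pi}{\sin\pi s}\right)^3\Phi^-(s,-r)=\pi^2(2y^2+1)F(iy)
\]
for small $r$. The two outer terms are analytic, so they agree for all $r>0$. Thus
\begin{equation}\label{per}
\int_\delta\omega=\frac{\pi^5}4\bigl(4M(5)+4M(3)+M(1)\bigr).
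\end{equation}

The form $g$ changes sign under $\tau\mapsto\tau+1$. By its Fricke symmetry it also changes sign under
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
So it is invariant under $\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$, which exchanges the cusps $0$ and $1$. It follows that
\[
0=\int_0^1g\cdot\bigl(1+(2\tau-1)^4\bigr)d\tau=\int_0^{i\infty}g\cdot\bigl(2+(2\tau-1)^4+(2\tau+1)^4\bigr)d\tau .
\]
This says $4M(1)-48M(3)+32M(5)=0$. With \eqref{FE} we get $M(5)=M(3)$ and $M(1)=4M(3)$.
So \eqref{per} equals $3\pi^5M(3)=6\pi^2L(f,3)$.

Finally, Theorem \ref{real-thm} shows that $(2\pi i)^{-5}\int_X\reg_\R(\xi)\wedge\omega=-\frac12\cR_{(1/2,\ldots,1/2)}(1)$,
and that this number is not zero. This proves the last formula.
\end{proof}

\end{document}
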